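\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title[The error term in tail asymptotics for networks]{The optimal error term in the tail asymptotics of monotone-separable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be the stationary maximal dater of a monotone-separable network. For independent i.i.d.\ arrivals and marks, Lelarge identified the exponential decay rate $\theta^*$ of the tail of $Z$. We bound the error $\log\P(Z>x)+\theta^*x$ on both sides by the moment generating functions of the saturated network over horizons of order $x$. The resulting bound on the absolute error has the optimal order, for every possible growth of these functions. We also determine exactly which exponential moments of $Z$ are finite. Arrivals and marks may depend on each other and may be Markov-modulated. In the boundary case, where the rate is that of a single customer, we show that the logarithmic limit can fail to exist, and we give the condition that restores it.
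\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be the stationary waiting time in a stable $GI/GI/1$ queue with service time $\sigma$ and inter-arrival time $\tau$. Suppose that $\E e^{\theta^*(\sigma-\tau)}=1$ for some $\theta^*>0$, and that $\sigma$ has an exponential moment of order larger than $\theta^*$. The Cram\'er--Lundberg theory then gives
\begin{equation}\label{eq:CL}
\log\P(W>x)=-\theta^*x+O(1),
\end{equation}
see Kingman \cite{kingman} and Iglehart \cite{igl}. This paper finds what replaces the term $O(1)$ for networks.

We work in the monotone-separable class of Baccelli and Foss \cite{bf95}, which includes generalized Jackson networks, (max,plus)-linear networks and multiserver queues. The role of $W$ is played by the maximal dater $Z$, the time needed to empty the network once arrivals stop. Theorem 2.2 of Lelarge \cite{lel} states that $\log\P(Z>x)=-\theta^*x+o(x)$ for renewal arrivals and independent, light-tailed i.i.d.\ marks, and gives a formula for $\theta^*$. We improve it in three ways.

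First, suppose that a single customer has an exponential moment of order larger than $\theta^*$. Theorem \ref{th:error} shows that
\begin{equation}\label{eq:intro}
\bigl|\log\P(Z>x)+\theta^*x\bigr|\le C\int_1^x\frac{b(t)}{t}\,dt .
\end{equation}
Here $b(t)=o(t)$ measures the growth, up to horizon $t$, of the moment generating function that defines $\theta^*$. For every possible order of $b$, some network attains \eqref{eq:intro} up to a constant. In particular \eqref{eq:CL} fails for networks, and it fails on both sides: the correction can exceed any prescribed function $o(x)$ with either sign.

Second, we replace independence by a one-sided decoupling inequality. Under this hypothesis, Theorem \ref{th:rate} gives a necessary and sufficient condition for $\E e^{\theta Z}<\infty$, valid also at $\theta=\theta^*$.

Third, we correct the boundary case. If $\theta^*$ is the decay rate of a single customer, the limit asserted in \cite{lel} need not exist, although the upper limit is always $-\theta^*$.

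Section \ref{sec:main} sets out the framework and the two theorems. Section \ref{sec:case} studies two extremal networks, which provide all the examples of sharpness, and compares our results with earlier work. The theorems are proved in Section \ref{sec:proof}.

\section{Tail asymptotics for monotone-separable networks}\label{sec:main}

An input $N$ consists of nondecreasing arrival times $T_n$ and marks $\zeta_n$, $n\in\mathbb Z$. For $m\le n$, let $X_{[m,n]}(N)$ be the time of last activity when only customers $m,\dots,n$ enter an empty network. It is a finite measurable function of $(T_i,\zeta_i)_{m\le i\le n}$, and this function depends only on $n-m$. The network is \emph{monotone-separable} \cite{bf95} if the following hold for fixed marks.
\begin{enumerate}
\item \textbf{Causality:} $X_{[m,n]}(N)\ge T_n$.
\item \textbf{External monotonicity:} $X_{[m,n]}$ is nondecreasing in the arrival times.
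\item \textbf{Homogeneity:} adding $c$ to all arrival times adds $c$ to $X_{[m,n]}$.
\item \textbf{Separability:} if $m\le\ell<n$ and $X_{[m,\ell]}(N)\le T_{\ell+1}$, then $X_{[m,n]}(N)=X_{[\ell+1,n]}(N)$.
\end{enumerate}

\subsection{Stability and stationary maximal daters}

Put $Z_{[m,n]}=X_{[m,n]}(N)-T_n$. By the internal monotonicity lemma \cite[Lemma 1]{bf04}, $Z_{[m-1,n]}\ge Z_{[m,n]}$. The \emph{stationary maximal dater} is $Z=\lim_{n}Z_{[-n,0]}$.

Let $N^0$ be the saturated input, in which all arrival times are $0$, and define
\[
H_{[m,n]}=X_{[m,n]}(N^0),\qquad U_n=H_{[n,n]},\qquad Y_{[m,n]}=H_{[m,n]}-(T_n-T_{m-1}).
\]
Thus $U_n$ is the time needed to process customer $n$ alone. We write $U=U_0$, $Y_n=Y_{[-n+1,0]}$ for $n\ge1$, and $Y_0=0$.

Let $\tau_n=T_n-T_{n-1}$ and $\omega_n=(\tau_n,\zeta_n)$. Unless stated otherwise, we make two assumptions.
\begin{itemize}
\item \textbf{(S)} The sequence $(\omega_n)$ is stationary and ergodic, $a=\E\tau_0<\infty$, $\E U<\infty$, and $\gamma<a$. Here $\gamma=\lim_n H_{[-n+1,0]}/n$, which exists a.s.\ and is constant by the subadditive ergodic theorem.
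\item \textbf{(D)} There is $\kappa\ge1$ such that $\P(A\cap B)\le\kappa\,\P(A)\P(B)$ for all $A\in\sigma(\omega_i,\,i\le0)$ and $B\in\sigma(\omega_i,\,i\ge1)$.
\end{itemize}
Assumption (S) is the stability condition of \cite{bf95}. Assumption (D) is a form of upper decoupling in the sense of \cite{cjps}.

\begin{example}
If the pairs $\omega_n$ are i.i.d., with any dependence between $\tau_n$ and $\zeta_n$, then (D) holds with $\kappa=1$. Next, let $(J_n)$ be a stationary irreducible finite Markov chain with marginal law $\pi$. Given this chain, let the $\omega_n$ be independent, with laws determined by $(J_{n-1},J_n)$. Then $A$ and $B$ are independent given $J_0$, so (D) holds with $\kappa=1/\min_j\pi_j$.
\end{example}

\subsection{Moment generating function and tail asymptotics}

For $\theta\ge0$ let
\[
M_n(\theta)=\E e^{\theta Y_n},\qquad \Lambda(\theta)=\lim_{n\to\infty}\frac1n\log M_n(\theta).
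\]
The limit exists when $\E e^{\theta U}<\infty$ (Lemma \ref{lem:mgf}); otherwise we set $\Lambda(\theta)=\infty$. Define
\[
\eta=\sup\{\theta\ge0:\E e^{\theta U}<\infty\},\qquad \theta^*=\sup\{\theta>0:\Lambda(\theta)<0\},
\]
with $\sup\emptyset=0$, so that $\theta^*\le\eta$. Under the assumptions of \cite{lel}, $\Lambda(\theta)$ is the function $\Lambda_Z(\theta)+\Lambda_T(-\theta)$ of that paper, and $\theta^*$ is the same constant.

\begin{theorem}\label{th:rate}
For every $\theta>0$,
\begin{equation}\label{eq:crit}
\E e^{\theta Z}<\infty\quad\Longleftrightarrow\quad\Lambda(\theta)<0 .
\end{equation}
Consequently
\begin{equation}\label{eq:limsup}
\limsup_{x\to\infty}\frac1x\log\P(Z>x)=-\theta^*,
\end{equation}
and $\theta^*>0$ if and only if $\eta>0$. The upper limit is a limit if $\theta^*<\eta$, and also if $x^{-1}\log\P(U>x)\to-\eta$.
\end{theorem}

When $\theta^*<\eta$, define
\[
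\Delta(x)=\log\P(Z>x)+\theta^*x,\qquad
b(t)=1+\max_{0\le n\le t}\log M_n(\theta^*),\qquad
R(x)=\int_1^x\frac{b(t)}t\,dt .
\]
The function $b$ is nondecreasing and $b\ge1$. Lemma \ref{lem:mgf} shows that $b(t)=o(t)$, so $R(x)=o(x)$. The letter $C$ will denote positive constants that depend only on the network and the law of its input, and $f\asymp g$ means that $f/g$ is eventually between two such constants.

\begin{theorem}\label{th:error}
Suppose that $\theta^*<\eta$. Then for all $x\ge2$,
\begin{equation}\label{eq:main}
-C\bigl(b(x)+\log x\bigr)\le\Delta(x)\le C\,R(x).
\end{equation}
In particular $|\Delta(x)|\le C\,R(x)$. Moreover,
\begin{equation}\label{eq:runmax}
\sup_{0\le y\le Cx}\Delta(y)^+\ge b(x)-\log x-C .
\end{equation}
If $U\le K$ a.s., then for all $x\ge0$,
\begin{equation}\label{eq:lundberg}
\P(Z>x)\ge\kappa^{-1}e^{-\theta^*(x+K)} .
\end{equation}
\end{theorem}

The upper bound in \eqref{eq:main} is $O(\log x)$ if $M_n(\theta^*)$ is bounded, and $O(\log^2x)$ if $M_n(\theta^*)$ grows polynomially. If $b(t)\asymp t^\alpha$ with $0<\alpha<1$, then \eqref{eq:main} and \eqref{eq:runmax} give $\sup_{0\le y\le x}\Delta(y)\asymp x^\alpha$ for every network.

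\section{A case study: the fastest and the slowest network}\label{sec:case}

Let $h$ be a nonnegative function on finite words of marks such that
\begin{equation}\label{eq:h}
h(w)\le h(vw)\le h(v)+h(w)
\end{equation}
for all words $v,w$. Write $h_{[m,n]}=h(\zeta_m\cdots\zeta_n)$ and define
\begin{align}
X^-_{[m,n]}&=\max_{m\le k\le n}\bigl(T_k+h_{[k,n]}\bigr),\label{eq:Xminus}\\
X^+_{[m,n]}&=\min_{m-1=t_0<\dots<t_r=n}\ \max_{1\le j\le r}\Bigl(T_{t_j}+\sum_{i=j}^r h_{[t_{i-1}+1,\,t_i]}\Bigr).\label{eq:Xplus}
\end{align}
The network $X^+$ is a single server that processes consecutive customers in batches. A batch takes time $h$ and cannot start before its last customer arrives, and the batches are chosen so as to finish as early as possible. The Appendix shows that $X^-$ and $X^+$ are monotone-separable with $H=h$, and that every network with $H=h$ lies between them.

In all the examples of this section, $T_n=n$.

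\subsection{The size of the correction}

Let $\varphi:[0,\infty)\to[1,\infty)$ be concave and nondecreasing, with $\varphi(t)=o(t)$. Then $\varphi(t)/t$ is nonincreasing, so $\varphi$ is subadditive. Take i.i.d.\ marks $\sigma_n$ with $\P(\sigma_n=2)=1/3$ and $\P(\sigma_n=0)=2/3$, and set
\[
h(\sigma_1\cdots\sigma_n)=\sigma_1+\dots+\sigma_n+\varphi(n).
\]
In words, a batch of $n$ customers needs a setup time $\varphi(n)$.

\begin{proposition}\label{prop:batch}
The network $X^+$ has $\theta^*=\log2$, $\eta=\infty$, $b\asymp\varphi$ and $\Delta\asymp R$.
\end{proposition}

This covers every possible order of $b$. Indeed, given any network with $\theta^*<\eta$, the function $\varphi(t)=\inf_{s\ge1}(1+t/s)b(s)$ has the required properties, and $\varphi\asymp b$ by Lemma \ref{lem:mgf}(c). Also, every function $o(x)$ is eventually negligible compared with some such $\varphi$, hence with the corresponding $\Delta$.

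The choices $\varphi(t)=1$ and $\varphi(t)=1+\log(1+t)$ give $\Delta(x)\asymp\log x$ and $\Delta(x)\asymp\log^2x$. For $\varphi=1$, the dater of $X^-$ is a constant plus the maximum of a simple random walk, so its $\Delta$ is bounded. Thus even the whole saturated process $H$ does not determine the order of $\Delta$.

\begin{proof}
Let $S_n=\sum_{i=-n+1}^0(\sigma_i-1)$. Then $Y_n=S_n+\varphi(n)$ and $\E2^{S_n}=1$. Hence $\gamma=2/3$, $\theta^*=\log 2$ and $M_n(\theta^*)=2^{\varphi(n)}$ for $n\ge1$. So $b\asymp\varphi$ and $R\asymp\Phi$, where $\Phi(x)=\int_1^x\varphi(t)\,dt/t$. By Theorem \ref{th:error}, only the lower bound on $\Delta$ needs proof.

Let $y\ge1$ be an integer. With probability $2^{-y}$ we have $S_n=y$ for some $n$, and then $n\ge y$. Relabel the last $n$ customers as $1,\dots,n$, so that customer $t$ arrives at time $t-n$. Their total work is $n+y$, and the first $t$ of them bring at most $2t$.

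Take an optimal partition $0=t_0<\dots<t_r=n$ in \eqref{eq:Xplus}. Put $\ell_j=t_j-t_{j-1}$ and $D=Z_{[-n+1,0]}-y$. The $j$-th term of \eqref{eq:Xplus} gives
\[
D\ge t_j-2t_{j-1}+\sum_{i\ge j}\varphi(\ell_i).
\]
Therefore $D\ge\sum_i\varphi(\ell_i)\ge1$, and $\ell_j\le t_{j-1}+D$ for every $j$. Since $\varphi(s)/s$ is nonincreasing, the last inequality implies
\[
\varphi(\ell_j)\ge\int_{t_{j-1}+D}^{t_j+D}\frac{\varphi(s)}s\,ds .
\]
Summing over $j$ gives $D\ge\Phi(n+D)-\Phi(D)\ge\Phi(y)-\varphi(1)D$. With $2c=1/(1+\varphi(1))$, we have shown that
\[
\P\bigl(Z\ge y+2c\,\Phi(y)\bigr)\ge2^{-y}.
\]
Take $y=\lceil x-c\,\Phi(x)\rceil$. The function $\Phi$ is concave, $\Phi(1)=0$ and $\Phi(x)=o(x)$, so $\Phi(y)>\Phi(x)/2$ for large $x$. Then $y+2c\,\Phi(y)>x$, and $\Delta(x)\ge(c\,\Phi(x)-1)\log2$.
\end{proof}

By \eqref{eq:lundberg}, $\Delta$ is bounded below when $U$ is bounded. The next result shows that the exponential moment assumption $\theta^*<\eta$ is not enough for this.

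\begin{proposition}\label{prop:dip}
For every positive function $r(x)=o(x)$, there is a network with i.i.d.\ marks and $0<\theta^*<\eta$ such that $\liminf_{x\to\infty}\Delta(x)/r(x)=-\infty$.
\end{proposition}

\begin{proof}
\emph{The network.} Let $\varepsilon_k=4^{-3^k}$ for $k\ge1$. Then $\varepsilon=\sum_k\varepsilon_k<1$ and $\sum_{\ell>k}\varepsilon_\ell\le\varepsilon_k^2/32$. We will choose rapidly increasing integers $L_k$, each a multiple of $L_{k-1}$ and of $1/\varepsilon_k$. Put $u_k=\varepsilon_kL_k$ and consider the Toeplitz sequence
\[
w(i)=\sum_{k:\,L_k\mid i}u_k,\qquad i\ge1 .
\]
A mark equals each value $w$ of this sequence with probability $e^{-1-2w}$. These probabilities have sum less than $1$, and the remaining mass goes to a blank symbol.

Call a word \emph{admissible} if it equals $w(i+1)\cdots w(i+n)$ for some $i\ge0$ and $n\ge1$. If its letters have sum $W$, give it the weight $2n+W$. Let $h$ be the weight of the longest admissible suffix, or $0$ if there is none. Subwords of admissible words are admissible, so \eqref{eq:h} holds. We use the network $X^-$. It has $\eta=2$, and $\gamma=0$ because $h$ only sees the marks after the last blank.

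For an admissible word $v$, put $y(v)=n+W$, and let $p(v)=e^{-n-2W}$ be its probability. For $x\ge0$, formula \eqref{eq:Xminus} shows that $Z>x$ if and only if $\cdots\zeta_{-1}\zeta_0$ has an admissible suffix $v$ with $y(v)>x-1$. For any $\alpha\ge0$,
\begin{equation}\label{eq:cost}
-\log p(v)=\theta_\alpha\,y(v)+\frac{W-\alpha n}{1+\alpha},\qquad\text{where }\theta_\alpha=\frac{1+2\alpha}{1+\alpha}.
\end{equation}
The word $v=w(1)\cdots w(n)$ has $W\le\varepsilon n$, so $\P(Z>y(v))\ge e^{-\theta_\varepsilon y(v)}$. Theorem \ref{th:rate} now gives $0<\theta^*\le\theta_\varepsilon<2=\eta$.

\emph{The exceptional levels.} Fix $k$, and write
\[
L=L_k,\quad u=u_k,\quad s=\sum_{\ell<k}u_\ell,\quad \alpha=\sum_{\ell<k}\varepsilon_\ell,\quad x=x_k=(1+\alpha)L+s+1 .
\]
Take $L$ so large that $u>2s$. In an admissible word of length $n$, the total contribution of the $u_\ell$ with $\ell<k$ differs from $\alpha n$ by at most $s$.

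Suppose that $Z>x$, and let $v$ be the shortest admissible suffix with $y(v)>x-1$. Every admissible word of length $L$ covers a position divisible by $L$, so it has $y\ge(1+\alpha)L-s+u>x-1$. Hence $v$ has length $n\le L$. If $v$ covered no position divisible by $L$, we would have $y(v)\le(1+\alpha)n+s\le x-1$. So it covers exactly one, and the letter there is $s+z$ for an integer $z\ge u$. In particular $W-\alpha n\ge z-s$.

The word $v$ is determined by $z$, $n$ and its starting position modulo $L$. By \eqref{eq:cost},
\[
\P(Z>x)\le L^2\sum_{z\ge u}e^{-\theta_\alpha(x-1)-(z-s)/(1+\alpha)}
\le3L^2e^{-\theta_\alpha(x-1)+s-u/(1+\alpha)} .
\]
Now use $\theta_\varepsilon-\theta_\alpha=\frac{\varepsilon-\alpha}{(1+\varepsilon)(1+\alpha)}$ and $u\le(\varepsilon-\alpha)L\le u+\varepsilon_k^2L/32$. We get
\begin{align*}
\Delta(x)&\le\log(3L^2)+2s+3+\frac{\varepsilon_k^2L}{32}+\frac u{1+\varepsilon}-\frac u{1+\alpha}\\
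&\le\log(3L^2)+2s+3+\frac{\varepsilon_k^2L}{32}-\frac{\varepsilon_k^2L}{4}.
\end{align*}
This bound does not involve $L_{k+1},L_{k+2},\dots$. Given $L_1,\dots,L_{k-1}$, we can therefore take $L_k$ so large that $\Delta(x_k)\le-\varepsilon_k^2L_k/8\le-k\,r(x_k)$.
\end{proof}

\subsection{The impact of irregular tails and of dependence}

We turn to the hypotheses of Theorem \ref{th:rate}. For $h(\sigma_1\cdots\sigma_n)=\max_i\sigma_i$, the network $X^-$ is the infinite-server queue, and $U_n=\sigma_n$.

\begin{proposition}\label{prop:inf}
In the infinite-server queue with i.i.d.\ service times and $0<\eta<\infty$, we have $\theta^*=\eta$ and
\[
\liminf_{x\to\infty}\frac1x\log\P(Z>x)=\liminf_{x\to\infty}\frac1x\log\P(U>x).
\]
Hence, for a given law of $U$ with $0<\eta<\infty$, the limit in \eqref{eq:limsup} exists for all networks if and only if $x^{-1}\log\P(U>x)\to-\eta$.
\end{proposition}

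For instance, let $\P(\sigma=j!)$ be proportional to $e^{-j!}$, $j\ge1$. All assumptions of \cite[Theorem 2.2]{lel} hold, but $x^{-1}\log\P(Z>x)$ has upper limit $-1$ and lower limit $-\infty$. The step that fails is the last one in \cite[Section 4.3]{lel}. There, a truncated version of $\Lambda_Z(\theta)$ is said to tend to infinity with the truncation level when $\theta>\eta$. In this example it is zero at every level.

\begin{proof}
For $0<\theta<\eta$ we have $1\le\E e^{\theta H_{[1,n]}}\le n\,\E e^{\theta U}$. So $\gamma=0$, $\Lambda(\theta)=-\theta$ and $\theta^*=\eta$. Since $Z=\sup_{k\ge0}(\sigma_{-k}-k)$, for every $K\ge1$,
\[
\P(U>x)\le\P(Z>x)\le\sum_{k\ge0}\P(U>x+k)\le(Kx+1)\P(U>x)+Ce^{-\eta Kx/2}.
\]
As $K$ is arbitrary, the lower limits agree. The last assertion follows from this and Theorem \ref{th:rate}.
\end{proof}

Finally, (D) cannot be dropped, even when the marks are bounded.

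\begin{proposition}\label{prop:dep}
There is a network with three-valued marks satisfying (S) for which $M_n(4/5)\to0$ exponentially fast, while $\E e^{3Z/4}=\infty$.
\end{proposition}

\begin{proof}
Let the marks be the stationary concatenation of i.i.d.\ cycles $1^q2^q0^{2q}$, where $q\ge1$ has probability proportional to $e^{-q}$. Let $h$ be twice the larger of the number of $1$'s and the number of $2$'s, and use $X^+$. Then $\gamma=1/2$.

Cut the window $[-n+1,0]$ at the ends of cycles. Every piece except the last is a suffix of a cycle. If such a piece contains $i$ letters of a given nonzero type, its length is at least $3i$, so $2i-\frac45(\text{length})\le0$. For the last piece this quantity is at most $\frac65q_0$, where $q_0$ is the parameter of the cycle containing customer $0$. Thus $Y_n\le-n/5+6q_0/5$. The law of $q_0$ is proportional to $qe^{-q}$, so $M_n(4/5)\le Ce^{-4n/25}$.

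With probability proportional to $e^{-q}$, the last $2q$ marks are the part $1^q2^q$ of a cycle. Shift time so that these customers arrive at times $1,\dots,2q$, and consider any partition of them into batches. Suppose that the batch of customer $q+1$ contains $j$ letters $2$. The total processing time is at least $4q-2j$. That batch starts no earlier than $q+j$, and from its start at least $2q$ units of processing remain. The finishing time is therefore at least $\max(4q-2j,\,3q+j)\ge10q/3$. Hence $Z\ge4q/3$ on this event, and $\E e^{3Z/4}=\infty$.
\end{proof}

\subsection{Comparison with the literature}

For the whole monotone-separable class, Baccelli and Foss \cite{bf04} proved that $Z$ is light-tailed when $U$ is, and Lelarge \cite{lel} found $\theta^*$. The rate for (max,plus)-linear systems is studied further in \cite{lel08}. We know of no earlier estimate of the error term for the whole class. The upper bounds of \cite{bf04,lel} group customers into batches of a fixed size. We use the same grouping, with a size proportional to the current level $x$.

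More is known for queues in tandem. Ganesh \cite{ga} obtained the rate, Foss \cite{foss} obtained exact asymptotics in a boundary case, and Ciucu and Mehri \cite{cm} proved explicit upper bounds with polynomial prefactors. For that model their bounds are more precise than ours; see Remark \ref{rem:maxplus}.

Logarithmic asymptotics for the supremum of a dependent process go back to Glynn and Whitt \cite{gw} and Duffy, Lewis and Sullivan \cite{dls}. Grossmann and Yakir \cite{gy} treat superadditive processes. Results of this kind concern $\sup_nY_n$, which is only a lower bound for $Z$. Propositions \ref{prop:batch} and \ref{prop:dep} show that the difference matters. Our lower bound adapts to subadditive processes the classical use of Wald's identity for random walks.

One question remains open. We show that the bound on $|\Delta|$ is optimal and that $\Delta$ can be very negative, but not that $b(x)+\log x$ is the exact order of the worst negative correction for a given $b$.

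\section{Proof of the tail asymptotics}\label{sec:proof}

\subsection{Upper and lower bounds for the maximal dater}

The following pathwise bounds are essentially those of \cite{bf95,bf04}.

\begin{lemma}\label{lem:path}
We have $Y_{[m,n]}\le Z_{[m,n]}\le H_{[m,n]}$. For $m\le\ell<n$,
\begin{equation}\label{eq:lindley}
Z_{[m,n]}\le\max\bigl(Z_{[m,\ell]}+Y_{[\ell+1,n]},\ H_{[\ell+1,n]}\bigr).
\end{equation}
The families $H$ and $Y$ are subadditive. In particular $Y_{[m,n]}\le H_{[m,n]}\le\sum_{i=m}^nU_i$, and $Z\ge\max(U,\sup_nY_n)$.
\end{lemma}

\begin{proof}
For the first claim, move the arrivals $m,\dots,n$ to $T_m$ or to $T_n$, and use external monotonicity and homogeneity.

Next let $s=\max(X_{[m,\ell]},T_n)$, and replace $T_i$ by $\max(T_i,s)$ for all $i>\ell$. External monotonicity, separability and homogeneity give
\begin{equation}\label{eq:batch}
X_{[m,n]}\le\max(X_{[m,\ell]},T_n)+H_{[\ell+1,n]} .
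\end{equation}
Subtracting $T_n$ gives \eqref{eq:lindley}. For the input $N^0$, \eqref{eq:batch} reads $H_{[m,n]}\le H_{[m,\ell]}+H_{[\ell+1,n]}$. The remaining claims follow from this and internal monotonicity.
\end{proof}

\subsection{Moment generating function}

By the monotone class theorem, (D) says that the joint law of $(\omega_i)_{i\le k}$ and $(\omega_i)_{i>k}$ is at most $\kappa$ times the product of their laws. In the expectation of a nonnegative function, we may therefore treat the two as independent at the cost of a factor $\kappa$. We call this \emph{decoupling}. Repeated decoupling gives
\begin{equation}\label{eq:crude}
M_n(\theta)\le\E e^{\theta H_{[1,n]}}\le\bigl(\kappa\,\E e^{\theta U}\bigr)^n .
\end{equation}

\begin{lemma}\label{lem:mgf}
\begin{enumerate}
\item[(a)] On $\{\theta\ge0:\E e^{\theta U}<\infty\}$, the limit $\Lambda$ exists, is finite and convex, and equals $\inf_n n^{-1}\log(\kappa M_n)$. Also $\Lambda<0$ on $(0,\theta^*)$.
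\item[(b)] If $\eta>0$, then $\theta^*>0$.
\item[(c)] If $\theta^*<\eta$, then $M_n(\theta^*)\ge1/\kappa$ for all $n$, $b(t)=o(t)$, and
\[
b(t)\le C(1+t/s)\,b(s)\qquad\text{for }s,t\ge1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Subadditivity and decoupling give $\kappa M_{n+k}\le(\kappa M_n)(\kappa M_k)$, so Fekete's lemma applies. The limit is finite by \eqref{eq:crude} and Jensen's bound $M_n(\theta)\ge e^{-\theta an}$. It is convex as a limit of convex functions. The last claim follows from convexity and $\Lambda(0)=0$.

(b) Choose $t>0$ with $\kappa e^{-t(a-\gamma)}<1$, and let $f_i=e^{2tU_i/n}-1$. Since $\eta>0$, we have $\E f_1=O(1/n)$. Expanding the product and decoupling each term,
\[
\E e^{2tY_n/n}\le\E\prod_{i=1}^n(1+f_i)\le(1+\kappa\,\E f_1)^n=O(1).
\]
So $e^{tY_n/n}$ is uniformly integrable for large $n$. As $Y_n/n\to\gamma-a$ a.s., we get $M_n(t/n)\to e^{-t(a-\gamma)}$. By (a), $\Lambda(t/n)<0$ for large $n$.

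(c) By (b), $\theta^*\in(0,\eta)$. The function $\Lambda$ is continuous on this interval, so $\Lambda(\theta^*)=0$. This and (a) give the first two claims. An integer $n\le t$ is a sum of at most $1+2t/s$ integers not exceeding $s$. Hence $\log M_n(\theta^*)\le(1+2t/s)(b(s)-1+\log\kappa)$, which gives the third.
\end{proof}

\begin{proof}[Proof of \eqref{eq:crit} and \eqref{eq:limsup}]
Suppose that $\Lambda(\theta)<0$. Choose $L$ with $q=\kappa M_L(\theta)<1$, and put $A=\E e^{\theta H_{[1,L]}}<\infty$ and $f_k=\E e^{\theta Z_{[1,kL]}}$. Lemma \ref{lem:path} and decoupling give $f_1\le A$ and $f_{k+1}\le qf_k+A$. By stationarity and monotone convergence, $\E e^{\theta Z}\le A/(1-q)$.

Conversely, suppose that $\E e^{\theta Z}<\infty$. Then $\E e^{\theta U}<\infty$. Since $Y_n\le Z$ and $Y_n\to-\infty$ a.s., dominated convergence gives $M_n(\theta)\to0$. By Lemma \ref{lem:mgf}(a), $\Lambda(\theta)<0$.

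Finally, the left side of \eqref{eq:limsup} equals $-\sup\{\theta\ge0:\E e^{\theta Z}<\infty\}$, as for any nonnegative random variable.
\end{proof}

In the next two subsections we assume $\theta^*<\eta$. We write $\theta=\theta^*$ and $M_n=M_n(\theta)$, and fix $\theta_1\in(\theta,\eta)$. Put $D=\log(\kappa\,\E e^{\theta_1U})\ge0$. Since $\Lambda(\theta/2)<0$, there is $\beta>0$ with
\begin{equation}\label{eq:beta}
M_n(\theta/2)\le Ce^{-2\beta n}\qquad(n\ge0).
\end{equation}
Define
\[
g(x)=e^{\theta x}\P(Z>x),\qquad G(x)=\sup_{-\infty<y\le x}g(y).
\]
For $x\ge0$ we have $1\le G(x)\le e^{\theta x}$ and $\log G(x)=\sup_{0\le y\le x}\Delta(y)^+$.

\subsection{Lower bound}

Fix $x\ge0$, and let $\nu=\inf\{n\ge1:Y_n>x\}$. Then $\{\nu<\infty\}\subset\{Z>x\}$. Set
\[
B(x)=\sum_{n\ge0}\E\bigl[e^{\theta Y_n};Y_n\le x\bigr]\le\sum_{n\ge0}\min\bigl(M_n,\ e^{\theta x/2}M_n(\theta/2)\bigr).
\]
By \eqref{eq:beta}, the terms of the last sum with $n>\theta x/(4\beta)$ add up to at most $C$. So $B(x)$ is finite, and Lemma \ref{lem:mgf}(c) gives, for $x\ge2$,
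\begin{equation}\label{eq:B}
B(x)\le\sum_{n\ge0}\min\bigl(M_n,\ e^{\theta x/2}M_n(\theta/2)\bigr)\le e^{C(b(x)+\log x)} .
\end{equation}

The next lemma takes the place of Wald's identity.

\begin{lemma}\label{lem:wald}
$\E[e^{\theta Y_\nu};\nu<\infty]\ge1/\kappa$.
\end{lemma}

\begin{proof}
For $k<n$ we have $Y_n\le Y_k+Y_{[-n+1,-k]}$. Both $Y_k$ and the event $\{\nu=k\}$ depend only on $\omega_{-k+1},\dots,\omega_0$. By decoupling,
\[
M_n\le\E\bigl[e^{\theta Y_n};Y_n\le x\bigr]+\kappa\sum_{k=1}^n\E\bigl[e^{\theta Y_k};\nu=k\bigr]M_{n-k}.
\]
Let $F(z)=\sum_{n\ge0}M_nz^n$. By Lemma \ref{lem:mgf}(c), $F(z)$ is finite for $0<z<1$ and tends to infinity as $z\uparrow1$. Multiplying the last inequality by $z^n$ and summing gives
\[
F(z)\le B(x)+\kappa\,\E[e^{\theta Y_\nu};\nu<\infty]\,F(z).
\]
Divide by $F(z)$ and let $z\uparrow1$.
\end{proof}

On $\{\nu=n+1\}$ we have $Y_n\le x$ and $Y_\nu\le Y_n+U_{-n}$. If $U\le K$, it follows that $Y_\nu\le x+K$, and Lemma \ref{lem:wald} gives \eqref{eq:lundberg}.

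In general, on $\{\nu=n+1\}$ the inequality $Y_\nu>x+u$ forces $U_{-n}>u$. Summing over $n$ and decoupling, we obtain for $u\ge0$
\begin{align*}
\frac1\kappa&\le e^{\theta(x+u)}\P(Z>x)+\kappa B(x)\,\E\bigl[e^{\theta U};U>u\bigr]\\
&\le e^{\theta u}g(x)+B(x)\,e^{D-(\theta_1-\theta)u}.
\end{align*}
Let $x\ge2$. By \eqref{eq:B}, the choice $u=C(b(x)+\log x)$ with $C$ large makes the last term at most $1/(2\kappa)$. Then $g(x)\ge e^{-\theta u}/(2\kappa)$, which is the lower bound in \eqref{eq:main}.

To prove \eqref{eq:runmax}, let $K_1=1+D/(\theta_1-\theta)$. By \eqref{eq:crude},
\[
\E[e^{\theta Y_n};Y_n>K_1n]\le e^{-(\theta_1-\theta)K_1n+Dn}\le1 .
\]
Since $Y_n\le Z$, we get for $n\le x$
\[
M_n\le1+\E e^{\theta\min(Z,K_1x)}=2+\theta\int_0^{K_1x}g(y)\,dy\le(2+\theta K_1x)\,G(K_1x).
\]
Take logarithms and maximize over $n\le x$.

\subsection{Upper bound}

We show that $G$ grows by at most a factor $Ce^{b}$ between one level and a fixed multiple of it.

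\begin{lemma}\label{lem:rec}
There is $\rho\in[3/4,1)$ such that $G(x)\le Ce^{b(\rho x)}G(\rho x)$ for all $x\ge2$.
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/4]$ with $D\delta\le\theta_1-\theta$, and put
\[
v=\min(1,2\beta/\theta),\qquad\epsilon=\min(\theta/2,\beta\delta),\qquad\rho=1-v\delta .
\]
For $x\ge2$ let $L=\lceil\delta x\rceil$. Then $L\le3x/4\le\rho x$.

Apply \eqref{eq:lindley} with $n=0$ and $\ell=-L$, and let $m\to-\infty$. The variable $\lim_mZ_{[m,-L]}$ has the law of $Z$ and depends only on $(\omega_i)_{i\le-L}$. Writing $\Psi(y)=\P(Z>y)$, we obtain by decoupling
\begin{equation}\label{eq:split}
\Psi(x)\le\P(H_{[1,L]}>x)+\kappa\,\E\,\Psi(x-Y_L).
\end{equation}
By \eqref{eq:crude} and the choice of $\delta$, the first term is at most $e^{DL-\theta_1x}\le e^De^{-\theta x}$. We split the second according to the size of $Y_L$.

If $Y_L>vL$, then $x-Y_L\le\rho x$. Hence
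\[
\E\bigl[\Psi(x-Y_L);Y_L>vL\bigr]\le G(\rho x)\,e^{-\theta x}M_L\le e^{b(\rho x)}G(\rho x)\,e^{-\theta x}.
\]
For the other part, \eqref{eq:crit} and Markov's inequality give $\Psi(y)\le Ce^{-(\theta-\epsilon)y}$ for all real $y$. On $\{Y_L\le vL\}$ we have $e^{(\theta-\epsilon)Y_L}\le e^{\theta vL/2}e^{\theta Y_L/2}$. So \eqref{eq:beta} yields
\[
\E\bigl[\Psi(x-Y_L);Y_L\le vL\bigr]\le Ce^{-(\theta-\epsilon)x}e^{\theta vL/2-2\beta L}
\le Ce^{-\theta x}e^{\epsilon x-\beta\delta x}\le Ce^{-\theta x}.
\]
Substituting in \eqref{eq:split} and using $G\ge1$, we find $g(x)\le Ce^{b(\rho x)}G(\rho x)$ for $x\ge2$. The right side is nondecreasing in $x$, and $G(2)\le e^{2\theta}$. The lemma follows.
\end{proof}

Since $b$ is nondecreasing and $b\ge1$, Lemma \ref{lem:rec} implies
\[
\log G(x)\le\log G(\rho x)+C\int_{\rho x}^x\frac{b(t)}t\,dt\qquad(x\ge2).
\]
Iterate this until the argument of $G$ falls in $[1,2)$. We obtain
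\[
\Delta(x)\le\log G(x)\le2\theta+C\,R(x).
\]
As $R(x)\ge\log2$, this is the upper bound in \eqref{eq:main}. Moreover $R(x)\ge\log x$ and $R(x)\ge b(x/2)\log2\ge b(x)/C$, so $|\Delta(x)|\le C\,R(x)$. Theorem \ref{th:error} is proved.

It remains to prove the last sentence of Theorem \ref{th:rate}. If $\theta^*<\eta$, the limit exists because $R(x)=o(x)$. If $\theta^*=\eta$ and $x^{-1}\log\P(U>x)\to-\eta$, it exists by \eqref{eq:limsup} and $Z\ge U$. \qed

\begin{remark}\label{rem:maxplus}
For networks of the form \eqref{eq:Xminus} with $\theta^*<\eta$, the integral in \eqref{eq:main} is not needed. Indeed, $Z\le\sup_{n\ge0}(U_{-n}+Y_n)$ for such a network. Bound $\P(U_{-n}+Y_n>x)$ by decoupling and Chernoff's inequality at $\theta^*$ or $\theta^*/2$, and sum over $n$. Then \eqref{eq:B} gives $|\Delta(x)|\le C(b(x)+\log x)$. Two queues in tandem are of this form. With independent i.i.d.\ inter-arrival and service sequences they satisfy $M_n(\theta^*)=O(n)$, so $\Delta(x)=O(\log x)$.
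\end{remark}

\section*{Appendix: the networks $X^-$ and $X^+$}

Causality, external monotonicity and homogeneity are immediate from \eqref{eq:Xminus} and \eqref{eq:Xplus}. For the input $N^0$, both expressions equal $h_{[m,n]}$ by \eqref{eq:h}. We check separability.

Suppose that $X^-_{[m,\ell]}\le T_{\ell+1}$. For $m\le k\le\ell$,
\[
T_k+h_{[k,n]}\le T_k+h_{[k,\ell]}+h_{[\ell+1,n]}\le T_{\ell+1}+h_{[\ell+1,n]}.
\]
So the terms with $k\le\ell$ can be removed from \eqref{eq:Xminus}, and $X^-_{[m,n]}=X^-_{[\ell+1,n]}$.

For $X^+$, take a partition of $[m,n]$ and delete customers $m,\dots,\ell$. Each surviving batch keeps its last customer, and by \eqref{eq:h} its processing time does not increase. Thus $X^+_{[\ell+1,n]}\le X^+_{[m,n]}$. Now suppose that $X^+_{[m,\ell]}\le T_{\ell+1}$, and concatenate optimal partitions of $[m,\ell]$ and $[\ell+1,n]$. Let $P$ be the total processing time of the second. Each term of \eqref{eq:Xplus} indexed by a batch of the first partition is at most $X^+_{[m,\ell]}+P\le T_{\ell+1}+P\le X^+_{[\ell+1,n]}$. The other terms are unchanged. Hence $X^+_{[m,n]}=X^+_{[\ell+1,n]}$.

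Finally, let $X$ be any monotone-separable network with $H=h$. Then $X_{[m,n]}\ge X_{[k,n]}\ge T_k+h_{[k,n]}$ for $m\le k\le n$, so $X\ge X^-$. Applying \eqref{eq:batch} along the batches of a partition gives $X\le X^+$.

\end{document}
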